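\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\av{\mathop{\rm av}}

\begin{document}

\title{The largest epidemics on networks with given clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much protection clustering guarantees against an epidemic when no random graph model is assumed. Among all graphs of maximal degree $d$ in which every edge lies in at least $t$ triangles, the mean number of SIR infections up to any time is bounded by an explicit branching process. Regular random intersection graphs attain the bound, and hence have the lowest threshold. For large $d$, a bound on the threshold with the same first two terms follows from the local clustering coefficients alone. Finally, we maximize the final size of a Reed-Frost epidemic with transmission probability $R/d$, $R\geq2$, over all graphs with mean degree $d$ and clustering coefficient $c\leq1/3$. The maximum is found up to $o(1/d)$, which is the precision at which clustering is felt. It is piecewise linear in $c$ and is again attained by intersection graphs.
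\end{abstract}

\section{Introduction}

The subject of this paper is the effect of triangles in a social network on an epidemic. Britton et al.\ (2008) studied this effect for the Reed-Frost epidemic on a random intersection graph, in which people are linked when they belong to a common group. They fixed the mean degree, varied the clustering, and computed the threshold and the probability of a large outbreak. The final size on such graphs was obtained later; see Bollob\'as et al.\ (2011) and Ball et al.\ (2014).

The conclusions of such studies depend on the model. Newman (2003) and Britton et al.\ (2008) found that clustering makes it easier for an epidemic to start, and Serrano and Bogu\~n\'a (2006) reported the same when edges lie in several triangles. Kiss and Green (2008) and Gleeson et al.\ (2010) pointed out that the degrees and their correlations change along with the clustering, and that the effect can disappear or be reversed when they are held fixed; see also Coupechoux and Lelarge (2014). Moreover, the solvable models are built from small pieces glued together in a tree-like way, whereas the triangles of a real network overlap in an uncontrolled manner. For such networks there are pair approximations (Keeling 1999, Barnard et al.\ 2019) and heuristic expansions (Miller 2009), but they come without error bounds.

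Our aim is to find out what degrees and clustering imply for \emph{every} network. We obtain three results.

The first is exact and covers general infectivity profiles. Suppose that the degrees are at most $d$ and that each edge lies in at least $t$ triangles. Let $\tau_t$ be the probability that one given member of an isolated group of size $t+2$ infects another, directly or indirectly. Then there is no large outbreak if
$$
(d-t-1)\tau_t<1,
$$
and the whole mean epidemic curve is bounded by that of a tree of groups of size $t+2$ (Theorem \ref{curve}). The graph itself need not contain any such group. The other two results concern the Reed-Frost epidemic for large $d$. If the degrees are at most $d$ and all local clustering coefficients are at least $c$, then the critical transmission probability is at least
$$
\frac1d+\frac{2-c^2}{2(1-c)^2}\,\frac1{d^2}+o(d^{-2}),
$$
and this is sharp when $1/c$ is an integer (Theorem \ref{local}). Finally, assuming only that the \emph{mean} degree is $d$ and the \emph{mean} clustering coefficient is $c\leq1/3$, we find the largest possible final size up to $o(1/d)$ when $pd\geq2$ (Theorem \ref{size}). In all three cases the worst network is an intersection graph in which everybody has the same degree.

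The closest rigorous work is the following. The threshold of a graph is at least that of a covering graph (Benjamini and Schramm 1996). The non-backtracking bound of Hamilton and Pryadko (2014) and Karrer et al.\ (2014) is of this kind, and equals $1/(d-1)$ for all $d$-regular graphs. Zhang (2017) improved it using a family of edge-disjoint triangles. These bounds make no use of several triangles on the same edge. Federico et al.\ (2020) computed the second term of the critical probability of Hamming graphs, and their coefficient is ours at $c=1/k$. Britton and Trapman (2012:1) maximized the final size for a given mean degree within two unclustered random graph models, and Britton and Trapman (2012:2) asked what egocentric data can reveal about the size of an outbreak. For regular graphs with mild expansion, the leading term of the final size is given in Diskin and Krivelevich (2024). The use of local outbreaks as the units of a branching process goes back to Ball et al.\ (1997). To our knowledge, no sharp bound in terms of clustering was known for general graphs.

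Section 2 describes the networks. The three theorems are stated and proved in Sections 3, 4 and 5. Section 6 gives some numbers, and Section 7 discusses the limits of the results.

\section{Clustered networks and regular intersection graphs}

All graphs are simple and locally finite. Write $N(x)$ for the set of neighbors of $x$. The graph induced by $N(x)$ is the \emph{link} of $x$. The \emph{local clustering coefficient} of $x$ is the fraction of pairs in $N(x)$ that are adjacent (zero if $\deg x<2$). For a finite graph $G$, its average over the vertices is the clustering coefficient $c(G)$ of Watts and Strogatz (1998). For regular graphs, this equals the probability that two vertices with a common neighbor are adjacent. That probability is not useful for general graphs: adding a complete graph on $n^{0.4}$ vertices to a bounded degree graph on $n$ vertices drives it to 1.

Fix $k\geq2$ and $t\geq0$, and let $n$ be a multiple of $t+2$. Take $k$ independent uniform partitions of $n$ individuals into groups of size $t+2$, and condition on no two groups having two members in common. Joining individuals who share a group gives the \emph{regular random intersection graph} $\mathcal G^{(n)}_{k,t}$. All its degrees equal $d=k(t+1)$, and every edge lies in at least $t$ triangles. By the usual Poisson approximation for short cycles, the conditioning event has probability bounded away from zero, and as $n\to\infty$ the graph converges locally to the \emph{tree of groups} $\mathcal T_{k,t}$. In this graph, each vertex lies in $k$ complete graphs of size $t+2$, and there are no cycles except within these. Its clustering coefficient is $t/(d-1)$, which tends to $1/k$ as $t\to\infty$.

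Three published inequalities will be used.
\begin{itemize}
\item Decreasing events in independent variables are positively correlated (Harris 1960).
\item A graph with $m$ vertices and mean degree $\bar t$ has at least $m\bar t^{\,i}$ walks of length $i$ (Blakley and Roy 1965).
\item Sample vertices of a graph independently and uniformly, and suppose that two of them are adjacent with probability $c\in[1/(k+1),1/k]$. Then the probability that three of them span no edge is at least its limiting value for a large disjoint union of $k$ equal complete graphs and one that is no larger, with the same $c$. This is the theorem of Razborov (2008), applied to the complement.
\end{itemize}

\section{The epidemic model and a dominating branching process}

Give the individuals $v$ i.i.d.\ random probability measures $\mu_v$ on $(0,\infty]$. Given these, the delays $X_{vw}$, $w\in N(v)$, are independent with law $\mu_v$. An individual $v$ infected at time $\sigma$ contacts $w$ at time $\sigma+X_{vw}$, and infects $w$ if $w$ is then susceptible. The index case $o$ is infected at time 0. Let $T_w\leq\infty$ be the infection time of $w$. The set-up includes SIR and SEIR epidemics with arbitrary latent and infectious periods.

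The Reed-Frost epidemic is the case where the delay is 1 with probability $p$ and $\infty$ with probability $q=1-p$. Its final infected set is distributed as the cluster $C(o)$ obtained when edges are independently open with probability $p$.

Consider the epidemic on the complete graph with $t+2$ vertices, and a fixed $w\neq o$. Put $F_t(s)=\P(T_w\leq s)$ and $\tau_t=\P(T_w<\infty)$. Note that $F_t(s)=0$ for $s\leq0$.

\begin{theorem}\label{curve}
Let $G$ have maximal degree at most $d$, and let every edge lie in at least $t$ triangles, where $d\geq t+1$. For every index case and every $s\geq0$,
\begin{equation}\label{eq:curve}
\E\,\#\{w:T_w\leq s\}\ \leq\ 1+d\sum_{j\geq1}(d-t-1)^{j-1}F_t^{*j}(s).
\end{equation}
If $d=k(t+1)$, equality holds for $G=\mathcal T_{k,t}$.
\end{theorem}

Thus the tree of groups has the largest growth rate and the largest mean outbreak. For $d>t+1$, let $p^*(d,t)$ be the value of $p$ at which $(d-t-1)\tau_t=1$ in the Reed-Frost model.

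\begin{corr}\label{threshold}
Put $R_*=(d-t-1)\tau_t$.
\begin{itemize}
\item[\rm(a)] If $R_*<1$, the mean final size is at most $1+d\tau_t/(1-R_*)$ on every graph as in Theorem \ref{curve}.
\item[\rm(b)] If $d=k(t+1)$ with $k\geq2$, then $p^*(d,t)$ is the smallest Reed-Frost threshold among these graphs, and it is the threshold of $\mathcal T_{k,t}$.
\end{itemize}
\end{corr}

Part (a) follows by letting $s\to\infty$. For (b), regard as the children of an infected individual in $\mathcal T_{k,t}$ those infected in the local outbreaks that it starts in its other $k-1$ groups. This gives a branching process with offspring mean $R_*$.

The theorem comes from the following lemma, which needs no assumption on the degrees. For integer delays, simultaneous contacts are carried out in a fixed order, so that each infection takes place along a definite edge.

\begin{lemma}\label{master}
Suppose that all finite delays are integers. Let $H$ be a subgraph of an arbitrary graph $G$, such that each edge of $H$ lies in at least $t$ triangles of $H$. Let $J_y$ indicate that $y$ is infected along an edge of $H$, and put $N_H(s)=\sum_yJ_y1\{T_y\leq s\}$. Then
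$$
\E N_H(s)\leq\E\sum_y\big(\deg_Hy-(t+1)J_y\big)F_t(s-T_y).
$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{master}} Write $F=F_t$. Reveal $\mu_v$ when $v$ is infected. Then $i$ time units later $v$ makes an \emph{attempt}, in which it infects each susceptible neighbor independently with probability $\mu_v(\{i\})/\mu_v([i,\infty])$. Up to time $s$ there is a bounded number of attempts, and we perform them one at a time.

To each susceptible $w$ we attach a fictitious group. Let $i_w$ be the number of $H$-neighbors of $w$ infected so far, and put $\ell_w=(t+1-i_w)_+$. The group is a complete graph consisting of $w$, of these $i_w$ individuals with their remaining attempts, and of $\ell_w$ new susceptibles. Let $g_w$ be the probability that $w$ would be infected by time $s$ in this group. Then $g_w=0$ if $i_w=0$. Furthermore:
\begin{itemize}
\item[($*$)] If one more $H$-neighbor of $w$ is infected at time $\sigma$, the mean increase of $g_w$ is at most $F(s-\sigma)$.
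\end{itemize}
Indeed, a chain of contacts from the old infectives to $w$ is no more likely than before, since $\ell_w$ does not increase. A chain from the new infective has at most $t$ fictitious individuals at its disposal, so one arrives in time with probability at most $F(s-\sigma)$.

Let $\Phi$ be the number of infections along $H$ so far, plus the sum of $g_w$ over all susceptible $w$. Initially $\E\Phi\leq F(s)\deg_Ho$, by ($*$). Consider an attempt by $x$ at time $\sigma$ with probability $\beta$, and put $f=F(s-\sigma)$. We first carry out the contacts along $H$. Let $S$ be the set of susceptible $H$-neighbors of $x$. For $w\in S$, let $m_w$ be the number of $H$-neighbors of $w$ in $S$. The edge $xw$ lies in $t$ triangles of $H$, and at most $i_w-1$ of their third vertices have been infected. Hence $m_w\geq\ell_w$.

The term of $\Phi$ belonging to $w\in S$ becomes 1 with probability $\beta$. Otherwise $w$ acquires a Binomial$(m_w,\beta)$ number of new infected $H$-neighbors. If this number were Binomial$(\ell_w,\beta)$, the step would be a step of the fictitious epidemic, and the mean of the term would not change. By ($*$), its mean increase is therefore at most $\beta f(m_w-\ell_w)$.

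Each $y\in S$ has $\deg_Hy-i_y-m_y$ susceptible $H$-neighbors outside $S$. By ($*$) again, the mean increase of all terms outside $S$ is at most $\beta f\sum_{y\in S}(\deg_Hy-i_y-m_y)$. When we add the two bounds, the numbers $m_y$ cancel. The mean increase of $\Phi$ is thus at most
$$
\beta f\sum_{y\in S}(\deg_Hy-i_y-\ell_y)\leq\beta f\sum_{y\in S}(\deg_Hy-t-1).
$$
The right side is the mean of the sum of $(\deg_Hy-t-1)f$ over the individuals $y$ infected in this step.

Next we carry out the contacts of $x$ along edges outside $H$. Each $y$ infected in this way removes the term $g_y\geq0$ and, by ($*$), adds at most $f\deg_Hy$ in mean. Summing over all attempts proves the lemma, since $\Phi\geq N_H(s)$ at the end.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{curve}} Let $M(s)=\E\,\#\{w\neq o:T_w\leq s\}$. For integer delays, Lemma \ref{master} with $H=G$ gives
$$
M\leq dF_t+(d-t-1)F_t*M,
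$$
and iteration gives (\ref{eq:curve}). By scaling, the same holds for delays in any lattice. In general, round the delays up to multiples of $2^{-m}$. This decreases $F_t$, and the new infection times decrease to $T_w$ as $m\to\infty$. Hence (\ref{eq:curve}) holds with $T_w<s$ on the left. The right side is finite and right-continuous because $F_t(0)=0$, so (\ref{eq:curve}) follows.

In $\mathcal T_{k,t}$ there are $d(d-t-1)^{j-1}$ vertices at distance $j$ from $o$. The infection time of each is a sum of $j$ passage times across groups, each with law $F_t$. A passage time does not involve the delays from the vertex at which the group is left. Different passage times therefore involve disjoint sets of individuals and are independent. This gives equality.\hfill$\Box$\medskip

The lemma also gives a criterion for networks in which some edges lie in many triangles and others in none. Put $\omega_t=\tau_t/(1+(t+1)\tau_t)$.

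\begin{corr}\label{layers}
Partition the edges of any graph into subgraphs $H_j$, where each edge of $H_j$ lies in at least $t_j\geq0$ triangles of $H_j$. If
$\gamma=\sup_y\sum_j\omega_{t_j}\deg_{H_j}y<1$,
then the mean final size is at most $1/(1-\gamma)$.
\end{corr}

\noindent\textbf{Proof.} The final size is unchanged if all finite delays are replaced by 1. The coefficients in Lemma \ref{master} are non-negative, so we may replace $F_t(s-T_y)$ there by $\tau_t1\{T_y\leq s\}$. Rearranging gives $\E N_{H_j}(s)\leq\omega_{t_j}\E\sum_{y:T_y\leq s}\deg_{H_j}y$. Sum over $j$ to get $M(s)\leq\gamma(1+M(s))$, and let $s\to\infty$.\hfill$\Box$

\section{The threshold and the local clustering coefficient}

From now on the epidemic is of Reed-Frost type, and asymptotic notation refers to $d\to\infty$, uniformly in the graph. Define
$$
\psi(y)=\frac1{1-y}+\frac1{2(1-y)^2}=\sum_{i\geq0}\frac{i+3}2\,y^i,\qquad
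\kappa(c)=\psi(c)-\frac12=\frac{2-c^2}{2(1-c)^2}.
$$

\begin{theorem}\label{local}
Let $0\leq c<1$.
\begin{itemize}
\item[\rm(a)] Let $b<\kappa(c)$ and $p\leq1/d+b/d^2$, with $d$ sufficiently large. If $G$ has maximal degree at most $d$ and all local clustering coefficients at least $c$, then $\E|C(o)|\leq d^2$ for every $o$.
\item[\rm(b)] If $t/d\to c$, then $p^*(d,t)=1/d+(\kappa(c)+o(1))/d^2$.
\end{itemize}
\end{theorem}

The graphs $\mathcal T_{k,t}$ thus show that the constant $\kappa(1/k)$ is best possible for clustering tending to $1/k$. We need a standard approximation.

\begin{lemma}\label{couple}
Fix $r$ and $K$. Let $L$ be a graph with degrees at most $Kd$ and adjacency matrix $A_L$, and let $p\leq K/d$. Let $S_0$ be a fixed set of at most $K$ vertices, or a random set with independent membership indicators and mean size at most $K$. Let $S_i$ be the set of vertices whose shortest open path from $S_0$ has length $i$.

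With probability $1-o(1)$, the sets $S_0,\ldots,S_r$ can be coupled to agree with the generations of a branching process in which an individual at $v$ has a Poisson$(p)$ number of children at each neighbor of $v$. In both processes, the total size of these generations has bounded moments of all orders. In particular, for bounded $f$,
$$
\E\sum_{i\leq r}\sum_{v\in S_i}f(v)=\E\sum_{w\in S_0}\sum_{i\leq r}p^i(A_L^if)(w)+o(1).
$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{couple}} Explore one vertex at a time. When $j$ vertices have been found, the next step can be coupled with failure probability at most $Kdp^2+jp$. Both processes are dominated by single-type branching processes whose initial sizes and offspring numbers have bounded exponential moments.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{local}} (a) We may take $p=1/d+b/d^2$ with $b>0$. Suppose that the claim fails for arbitrarily large $d$. Then there is a finite set $\Lambda$ such that the numbers $u_v=\E|C(v)\cap\Lambda|$ have supremum $U>d^2$. Choose $x$ with $u_x\geq U-1$, and let $L$ be its link. The idea is that triangles at $x$ force the neighbors of $x$ to have even larger values of $u$.

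For $o\in\Lambda\setminus\{x\}$, let $A$ be the set of neighbors of $x$ joined to $o$ in $G-x$, and put $a=|A|$. Given the cluster of $o$ in $G-x$, the vertex $x$ is joined to it with probability $1-q^a$. Hence $u':=\sum_o\E[1-q^a]\geq U-2$. Let $Z(A)$ be the mean number of vertices of $L-A$ joined to $x$ by open paths in the graph induced by $x$ and $L-A$. Then
\begin{equation}\label{eq:nbrs}
U\deg x\geq\sum_{y\in L}u_y\geq\sum_o\E\big[a+(1-q^a)Z(A)\big].
\end{equation}
Let $\Q$ be the probability measure on pairs ($o$, configuration) with density $(1-q^a)/u'$ with respect to counting measure times $\P$. The function $a/(1-q^a)$ has derivative at least $1/2$ in $a$, so it is at least $1/p+(a-1)/2$ for $a\geq1$. Since $1/p=d-b+o(1)$, dividing (\ref{eq:nbrs}) by $u'$ gives $\deg x=d-O(1)$ and
\begin{equation}\label{eq:b}
b+o(1)\geq\tfrac12(\Q[a]-1)+\Q[Z(A)].
\end{equation}
In particular $\Q[a]$ is bounded. The mean degree of $L$ is at least $(c-o(1))d$, so $L$ has at least $(c^i-o(1))d^{i+1}$ walks of length $i$. Removing boundedly many vertices does not affect this. Apply Lemma \ref{couple} to $L-A$, with $S_0$ the set of vertices having an open edge to $x$. As $r$ is arbitrary, we get
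\begin{equation}\label{eq:Z}
\Q[Z(A)]\geq(1-c)^{-1}-o(1).
\end{equation}

To bound $\Q[a]$, let $\tilde\Q$ be the measure on triples ($o$, $y$, configuration) with density $p1\{y\in A\}/u'$. Its total mass is at most $pdU/u'=1+o(1)$. Its marginal on the first and last coordinates dominates $\Q$, because $pa\geq1-q^a$. Hence its mass is $1+o(1)$, and $\Q[a\wedge K]\geq\tilde\Q[a\wedge K]-o(1)$ for each fixed $K$.

Fix $r$ and $y\in L$. Reveal the sets $S_0=\{y\},S_1,\ldots,S_r$ of Lemma \ref{couple}, using only edges of $L$. Put $J=\sum_{i\leq r}|S_i|$ and
$$
Y_j=|S_j|+\sum_{i<j}\sum_{w\in S_i}(1-p\deg_Lw).
$$
If $y\in A$, then $a\geq J$. Consider in that case the last revealed vertex $w$ on an open path from $y$ to $o$ in $G-x$. If $w\in S_r$, the rest of the path uses unrevealed edges. Otherwise either $w=o$, or the path continues along one of at most $d-\deg_Lw$ edges that leave $L$, and then avoids the revealed vertices. Therefore
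$$
\sum_o\P(y\in A\mid S_0,\ldots,S_r)\leq U\big(Y_r+O(J/d)\big).
$$
So, with $y$ uniform in $L$, the law of $(S_0,\ldots,S_r)$ under $\tilde\Q$ has density at most $Y_r+O(J/d)$ with respect to its law under $\P$.

In the branching process of Lemma \ref{couple}, $(Y_j)$ is a martingale with $Y_0=1$. The upper bound on the density thus has integral $1+o(1)$, as does the density itself. It follows that
$$
\tilde\Q[a\wedge K]\geq\E[Y_r(J\wedge K)]-o(1)\geq\E[Y_rJ]-O(1/K)-o(1),
$$
and the last expectation may be computed in the branching process. There, given the earlier generations, $S_{i+1}$ is a Poisson process and $Y_{i+1}-Y_i$ is its centered size. For $j>i$, the conditional mean of $|S_j|$ is a sum over the points of this process. The covariance of the size of a Poisson process with such a sum equals the mean of the sum. Hence $\E[(Y_{i+1}-Y_i)|S_j|]=\E|S_j|$, and
$$
\E[Y_rJ]=\sum_{j\leq r}(j+1)\E|S_j|\geq\sum_{j\leq r}(j+1)c^j-o(1).
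$$
Letting $K$ and then $r$ grow, we get $\Q[a]\geq(1-c)^{-2}-o(1)$. With (\ref{eq:b}) and (\ref{eq:Z}), this gives $b\geq\kappa(c)$, a contradiction.

(b) Let $p=1/d+b/d^2$ for a fixed $b$. Define $A$, $Z$ and $\Q$ as above in the complete graph on $t+2$ vertices, for a single $o\neq x$. Counting the infected individuals other than $x$ gives $1+t\tau_t=\E[a+(1-q^a)Z(A)]$, where $\tau_t=\E[1-q^a]$. Here $a$ converges, with all moments, to the total progeny of a Poisson$(c)$ branching process. The first two moments of the limit are $(1-c)^{-1}$ and $(1-c)^{-3}$. Likewise $\Q[Z(A)]\to c/(1-c)$. Dividing by $\tau_t$ and expanding $1-q^a$, we find
$$
\frac1{\tau_t}+t=\frac1p+\frac12\left(\frac1{(1-c)^2}-1\right)+\frac c{1-c}+o(1).
$$
That is, $d-t-1-1/\tau_t=b-\kappa(c)+o(1)$. Since $\tau_t$ increases with $p$, (b) follows.\hfill$\Box$

\section{The final size of the epidemic}

Let $p=R/d$ with $R>1$ fixed. Let $z\in(0,1)$ solve $1-z=e^{-Rz}$, and put $\eta=1-z$ and $\lambda=R\eta<1$. For $R\geq2$ we have $z>0.79$ and $\lambda<0.42$.

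Let $G$ have $n$ vertices. Write $\pi(G)$ for the probability that a uniformly chosen index case causes an outbreak of size at least $d^3$. Write $\zeta(G)$ for the mean fraction ultimately infected when individuals are independently initial infectives, or \emph{seeds}, with probability $d^{-2}$. A cluster of size at least $d^3$ misses the seeds with probability at most $e^{-d}$, so
\begin{equation}\label{eq:pizeta}
\pi(G)\leq\zeta(G)+e^{-d}.
\end{equation}

Define $\Psi$ on $[0,1]$ by starting from $c\mapsto\psi(\lambda c)$ and replacing this function by its chord on each interval $[1/(k+1),1/k]$ with $k\geq3$. Then $\Psi$ is increasing and convex.

\begin{theorem}\label{size}
Let $R\geq2$.
\begin{itemize}
\item[\rm(a)] Let $G=G_d$ be any finite graphs with mean degree at most $d$ and $c(G_d)\to c$. Then both $\pi(G)$ and $\zeta(G)$ are at most
\begin{equation}\label{eq:size}
z+\frac{z\lambda}{1-\lambda}\left(\frac R2-\lambda\Psi(c)\right)\frac1d+o(1/d).
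\end{equation}
\item[\rm(b)] Let $c\in[1/(k+1),1/k]$ with $k\geq3$, or let $c=1/2$ and $k=2$. For $d$ running through the multiples of $k(k+1)$, both quantities attain (\ref{eq:size}) on a disjoint union of at most two regular random intersection graphs.
\end{itemize}
\end{theorem}

No bound on the individual degrees is assumed. Part (b) rests on the following formula, which gives the effect of cycles of every length in any regular graph. For a graph with adjacency matrix $A$, put $P=A/d$ and $m_\ell=(d/n)\,{\rm tr}\,P^\ell$.

\begin{prop}\label{spectral}
Let $R>1$ and $K_d=\lceil\log^2d\rceil$. For every finite $d$-regular graph, the cluster $C$ of a uniform vertex satisfies
$$
\P(|C|>K_d)=z+\frac{z\lambda}{1-\lambda}\bigg(\frac R2-\lambda\sum_{i\geq0}\frac{i+3}2\lambda^im_{i+2}\bigg)\frac1d+O(d^{-2}).
$$
\end{prop}

\noindent\textbf{Proof.} Let $j\leq K_d$. Sum over the connected graphs $\Gamma$ on $\{1,\ldots,j\}$ and their injective homomorphisms $f$ into $G$:
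$$
\P(|C|=j)=\frac j{n\,j!}\sum_{\Gamma,f}p^{\|\Gamma\|}q^{dj-\|\Gamma\|-\|f\|}.
$$
Here $\|\Gamma\|$ is the number of edges of $\Gamma$, and $\|f\|$ is the number of edges of $G$ spanned by the image of $f$.

A tree $T$ on $\{1,\ldots,j\}$ has $nd^{j-1}$ homomorphisms into $G$. Choose one uniformly. The images of two labels at distance $\ell\geq2$ coincide with probability $m_\ell/d$, and are adjacent with probability $m_{\ell+1}$. Two given coincidences occur together with probability at most $d^{-2}$. An adjacency raises $\|f\|$ by one, and it also permits a unicyclic $\Gamma$, which has $\ell+1$ spanning trees. Graphs $\Gamma$ with more cycles make a relative contribution $O(j^4/d^2)$. Expanding $q^{dj-2(j-1)}$, we obtain
\begin{multline*}
\P(|C|=j)=\frac{jR^{j-1}e^{-Rj}}{j!}\sum_T\bigg[1+\frac{2R(j-1)-R^2j/2}d\\
+\frac1d\sum_{\rm pairs}\Big(R\,\frac{\ell+2}{\ell+1}\,m_{\ell+1}-m_\ell\Big)+O(j^4/d^2)\bigg],
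\end{multline*}
where the inner sum is over unordered pairs of labels at distance $\ell\geq2$ in $T$.

The weights $j^{j-1}R^{j-1}e^{-Rj}/j!$ decay exponentially, so the sum over $j$ may be extended to infinity at a cost $O(d^{-2})$. The exponential generating function of rooted trees equals $\lambda$ at $Re^{-R}$. The weights therefore have sum $\eta$ and first moment $\eta/(1-\lambda)$. Trees with a marked pair at distance $\ell$ have generating function $\lambda^{\ell+1}/2$, which becomes $(\ell+1)\lambda^{\ell+1}/(2(1-\lambda))$ when a factor $j$ is inserted. Hence, up to $O(d^{-2})$, the probability $\P(|C|\leq K_d)$ is
$$
\eta+\frac1{2(1-\lambda)d}\bigg(4\lambda^2-R\lambda+\frac1R\sum_{\ell\geq2}\lambda^{\ell+1}\big(R(\ell+2)m_{\ell+1}-(\ell+1)m_\ell\big)\bigg).
$$
Collect terms, using $m_2=1$ and $z=1-\lambda/R$.\hfill$\Box$\medskip

Part (a) needs three lemmas. Let $I_D$ be the set of vertices joined to a seed in $G-D$. Put $u_x=\P(x\in I_\emptyset)$, $a_x=|N(x)\cap I_{\{x\}}|$ and $\theta=-\log q$. Write $\av$ for the average over the $n$ vertices, so that $\zeta(G)=\av u_x$. Since $1-u_x=(1-d^{-2})\E e^{-\theta a_x}$, we have
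\begin{equation}\label{eq:delta}
-\log(1-u_x)+\delta_x=\theta\sum_{y\in N(x)}u_y+O(d^{-2}),
\end{equation}
where $\delta_x=\delta_x'+\delta_x''$ and
$$
\delta_x'=\theta\Big(\sum_{y\in N(x)}u_y-\E a_x\Big)\geq0,\qquad
\delta_x''=\log\E e^{-\theta(a_x-\E a_x)}\geq0.
$$
The first lemma shows that a graph with a nearly maximal final size is nearly regular. Put $\varphi(u)=z^{-2}\sqrt{2z^2-u^2}$ for $u\in[0,1]$. This is bounded away from zero, and $\varphi(z)=1/z$.

\begin{lemma}\label{stable}
Let $R\geq2$ and let $G$ have mean degree at most $d$. Then
\begin{equation}\label{eq:first}
\frac{1-\lambda}{z\eta}\big(\zeta(G)-z\big)+\av\varphi(u_x)\delta_x\leq\frac{R^2}{2d}+O(d^{-2}).
\end{equation}
If $\zeta(G)\geq z-O(1/d)$, there is a set $V'$ of $n-o(n)$ vertices such that, uniformly in $x\in V'$, we have $u_x\to z$, $\delta_x\to0$ and $\deg x=(1+o(1))d$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{stable}} By the Cauchy-Schwarz inequality,
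$$
\Delta(u,v):=2-\varphi(u)v-\varphi(v)u\geq0,
$$
and $\Delta(z,v)=0$ only for $v=z$.

We claim that $H(u)=-\varphi(u)\log(1-u)$ is strictly convex on $[0,1)$. Write $2z^2=1+\epsilon$, so that $\epsilon>0.24$, and put $v=1/(1-u)$. Differentiation shows that $H''(u)$ is a positive multiple of
$$
1-u^2+2\epsilon v+\epsilon^2v^2-(1+\epsilon)\log v.
$$
This is positive, because $\log v\leq v/e$ and $(1+\epsilon)/e<2\epsilon$. Also $H(z)=R$ and $H'(z)=(1-\lambda)/(z\eta)$. Thus $H(u)=R+H'(z)(u-z)+\rho(u)$, where $\rho\geq0$ is bounded away from zero outside any neighborhood of $z$.

Multiply (\ref{eq:delta}) by $\varphi(u_x)$ and average. Each edge $xy$ contributes $\theta(2-\Delta(u_x,u_y))/n$ to the right side, and there are at most $nd/2$ edges. Hence
$$
H'(z)(\zeta(G)-z)+\av\varphi(u_x)\delta_x+\av\rho(u_x)+\frac\theta n\sum_{xy}\Delta(u_x,u_y)\leq\theta d-R+O(d^{-2}).
$$
Since $\theta d-R=R^2/(2d)+O(d^{-2})$, this proves (\ref{eq:first}).

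If $\zeta(G)\geq z-O(1/d)$, the last three terms on the left are each $O(1/d)$. By Markov's inequality, all but $o(n)$ vertices $x$ then have $u_x\to z$, $\delta_x\to0$ and $\sum_{y\in N(x)}\Delta(u_x,u_y)=o(d)$. For such $x$, all but $o(d)$ neighbors have $u_y=z+o(1)$. By (\ref{eq:delta}), $\sum_{y\in N(x)}u_y=(z+o(1))d$, and so $\deg x=(1+o(1))d$.\hfill$\Box$\medskip

In the next two lemmas we assume that $V'$ is as in Lemma \ref{stable}. Let $G'$ be the graph induced by $V'$, and let $P$ and $m_\ell$ refer to $G'$, keeping the normalizations $d$ and $n$.

\begin{lemma}\label{deficit}
For fixed $r$, uniformly in $x\in V'$,
$$
d\,\delta_x\geq Rz\lambda\sum_{i<r}\frac{i+3}2\lambda^i\,dP^{i+2}(x,x)-o(1).
$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{deficit}} \emph{Step 1: concentration.} If $D\subset V'$ has bounded size and $w\in D$, then $|N(w)\cap I_D|/d\to z$ in probability.

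For $D=\{w\}$, equation (\ref{eq:delta}) gives $\theta\E a_w\to Rz$. The centered variable $X=\theta(a_w-\E a_w)$ satisfies $\E[e^{-X}-1+X]=e^{\delta_w''}-1\to0$, so it tends to 0 in probability. For general $D$, consider the event that all edges at $D\setminus\{w\}$ are closed. It has probability bounded away from zero and is independent of $I_D$. On this event $I_D$ and $I_{\{w\}}$ differ only within $D$. The claim follows.

\emph{Step 2: removing vertices.} Let $f$ be the indicator of $N(x)\cap V'$, and put
$$
h=\sum_{i=0}^r\lambda^iP^if,\qquad\alpha(D)=\E|N(x)\cap I_D|.
$$
The function $h$ is bounded, and $\|h\|_2^2=O(d)$. We claim that, for disjoint sets $B,D\subset V'$ of bounded size,
\begin{equation}\label{eq:remove}
\alpha(D)-\alpha(D\cup B)\geq z\sum_{w\in B}h(w)-o(1).
\end{equation}
Condition on $I=I_{D\cup B}$. The edges at $B$, and those with both ends outside $I$, are still independently open with probability $p$. By Step 1, each $w\in B$ has an open edge to $I$ with a conditional probability that tends to $1-e^{-Rz}=z$ in probability. Everything reached from such a $w$ in $G'-I-D$ lies in $I_D\setminus I$. By Lemma \ref{couple}, the left side of (\ref{eq:remove}) is therefore at least
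$$
z\sum_{w\in B}\sum_{i\leq r}p^i\,\E\,\#\{\mbox{walks of length $i$ from $w$ to $N(x)$ in $G'-I-D$}\}-o(1).
$$
Walks that meet $D$ contribute $O(1/d)$. By Harris' inequality, a given walk of length $i$ from $w$ avoids $I$ with probability at least $\eta^i-o(1)$. Since $p\eta=\lambda/d$, this proves (\ref{eq:remove}).

Taking $D=\emptyset$ and $B=\{x\}$, and using $f=dP(\cdot,x)$, we get
\begin{equation}\label{eq:d1}
d\,\delta_x'\geq Rz\lambda\sum_{i<r}\lambda^i\,dP^{i+2}(x,x)-o(1).
\end{equation}

\emph{Step 3: the term $\delta_x''$.} Write $a=a_x$ and $I=I_{\{x\}}$. We have
$$
\delta_x''=\int_0^\theta\frac{\E[(\E a-a)e^{-sa}]}{\E e^{-sa}}\,ds.
$$
By Step 1, the denominator is $e^{-szd}+o(1)$, uniformly in $s$. Let $S$ contain each neighbor of $x$ independently with probability $1-e^{-s}$, and let $\mathcal E$ be the event $S\cap I=\emptyset$. Then $\P(\mathcal E\mid I)=e^{-sa}$.

Let $W$ be the union of the clusters of $S$ in $G-x$. The event $\mathcal E$ says that $W$ contains no seed. Given $W$ and $\mathcal E$, the set $I$ has the law of $I_{W\cup\{x\}}$ with $W$ regarded as fixed. The numerator is therefore
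$$
\E\big[1_{\mathcal E}\big(\alpha(\{x\})-\alpha(W\cup\{x\})\big)\big].
$$
Let $B\subset W$ consist of the vertices reached from $S\cap V'$ by at most $r$ open edges in $G'-x$. The function $\alpha$ is decreasing, so we may replace $W$ by $B$ for a lower bound, and apply (\ref{eq:remove}) when $|B|\leq K$. As $\E|B|^2$ is bounded, this restriction costs $O(1/K)$, and $K$ is arbitrary. So the numerator is at least $z\E[1_{\mathcal E}\sum_{w\in B}h(w)]-o(1)$.

Now condition on $I$ instead. On $\mathcal E$, the set $B$ is obtained by exploring $G'-I-x$ from $(S\cap V')\setminus I$. Given $I$, this exploration is independent of $\mathcal E$. Apply Step 1 to $e^{-sa}$, and Lemma \ref{couple} and Harris' inequality as before. This time a walk of length $i$ has up to $i+1$ vertices that must avoid $I$. We get
$$
\E\Big[1_{\mathcal E}\sum_{w\in B}h(w)\Big]\geq e^{-szd}s\eta\sum_{i\leq r}\lambda^i\langle f,P^ih\rangle-o(1)=e^{-szd}s\eta\|h\|_2^2-o(1).
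$$
Integration over $s$ gives
$$
d\,\delta_x''\geq\frac{R^2z\eta}{2d}\|h\|_2^2-o(1)=\frac{Rz\lambda}2\sum_{i,j\leq r}\lambda^{i+j}\,dP^{i+j+2}(x,x)-o(1).
$$
Keep the terms with $i+j<r$, and add (\ref{eq:d1}).\hfill$\Box$\medskip

It remains to bound the numbers of closed walks in terms of the clustering.

\begin{lemma}\label{walks}
If $R\geq2$ and $c(G)\to c$, then
$$
\lim_{r\to\infty}\liminf_{d\to\infty}\sum_{i<r}\frac{i+3}2\lambda^im_{i+2}\geq\Psi(c).
$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{walks}} The degrees in $V'$ add up to $(1-o(1))nd$, so only $o(nd)$ edges meet the complement of $V'$. Hence for all but $o(n)$ vertices $x$, the link $L_x$ of $x$ in $G'$ has $(1+o(1))d$ vertices. We average over these $x$ only.

Let $W_i(x)$ be the probability that $i+1$ independent uniform vertices of $L_x$ form a walk, and put $c_x=W_1(x)$. Then $\av c_x\to c$ and $W_i(x)\geq c_x^i$. Let $\nu(x)$ be the probability that three such vertices $v,v',v''$ form a walk in which $v$ and $v''$ are not adjacent.

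A walk of length $i$ in $L_x$ gives a closed walk of length $i+2$ from $x$. So $m_{i+2}\geq\av W_i(x)-o(1)$. A triple counted by $\nu(x)$ gives the closed walk $v,x,v'',v',v$. This does not come from a walk in $L_v$, since $v''\notin L_v$. Therefore
$$
m_4\geq\av\big(W_2(x)+\nu(x)\big)-o(1).
$$

Suppose that $c_x\in[1/(k+1),1/k]$ with $k\geq3$, and put $Q=(c_x-\frac1{k+1})(\frac1k-c_x)$. Three vertices of $L_x$ span no edge with probability $1-3c_x+2W_2+\nu$. In the extremal graph of Razborov's theorem we have $\nu=0$. If its small part has relative size $s/(k+1)$, where $0\leq s\leq1$, then
$$
c_x-\frac1{k+1}=\frac{(1-s)^2}{k(k+1)},\qquad\frac1k-c_x=\frac{s(2-s)}{k(k+1)},
$$
and the variance of its normalized degrees is
$$
W_2-c_x^2=\frac{s(k+1-s)(1-s)^2}{k^2(k+1)^2}=\frac{k+1-s}{2-s}\,Q\geq2Q.
$$
So in $L_x$ we have $W_2+\nu\geq W_2+\nu/2\geq c_x^2+2Q$. On the other hand $\lambda c_x<1/7$, and $\psi''/2<5$ on $[0,1/7]$. Hence $\Psi(c_x)-\psi(\lambda c_x)\leq5\lambda^2Q$. It follows that
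$$
\sum_{i\geq0}\frac{i+3}2\lambda^iW_i(x)+\frac52\lambda^2\nu(x)\geq\psi(\lambda c_x)+5\lambda^2Q\geq\Psi(c_x).
$$
For all other values of $c_x$, the left side is at least $\psi(\lambda c_x)=\Psi(c_x)$. The series converges uniformly. Averaging over $x$ and using the convexity of $\Psi$ proves the lemma.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{size}} (a) By (\ref{eq:pizeta}) it suffices to bound $\zeta(G)$. We may restrict to those $d$ for which $\zeta(G)$ exceeds the first two terms of (\ref{eq:size}), so that the set $V'$ exists. Lemmas \ref{deficit} and \ref{walks} give
$$
\av\varphi(u_x)\delta_x\geq\frac{R\lambda}d\big(\Psi(c)-o(1)\big).
$$
Insert this in (\ref{eq:first}) and use $R\eta=\lambda$.

(b) By (a) and (\ref{eq:pizeta}), it suffices to bound $\pi$ from below. Take $\mathcal G^{(n)}_{k,t}$ with $k\geq2$ fixed and $d=k(t+1)$. Let first $n\to\infty$ and then $t\to\infty$. By local convergence, $m_3$ and $m_4$ may be computed in $\mathcal T_{k,t}$, where
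$$
m_3=\frac td\to\frac1k,\qquad m_4=\frac{d^2+dt^2+d(d-t-1)}{d^3}\to\frac1{k^2}.
$$
The number $m_{i+2}$ is the $i$th moment of a probability measure on $[-1,1]$, namely the one giving mass $d\xi^2/n$ to each eigenvalue $\xi$ of $P$. Its variance tends to zero, so $m_{i+2}\to k^{-i}$ for every $i$. By Proposition \ref{spectral}, $\P(|C|>K_d)$ equals (\ref{eq:size}) with $c=1/k$.

Next we show that $\P(K_d<|C|<\infty)=O(d^{-2})$ in $\mathcal T_{k,t}$. Use the branching process described after Corollary \ref{threshold}. Its offspring variable $Y$ converges in law to the total number of descendants of $k-1$ ancestors in a Poisson$(R/k)$ branching process. The mean of this limit is $(k-1)R/(k-R)>1$ if $R<k$, and infinite otherwise. Hence there are $M$ and $\epsilon>0$ with $\E[Y\wedge M]\geq1+\epsilon$ for all large $d$. The event $|C|=j$ requires the $j-1$ individuals other than the index case to have at most $j-1$ children in total. By Hoeffding's inequality, its probability decays exponentially in $j$, uniformly in $d$. This gives the estimate, and so $\pi$ attains (\ref{eq:size}) for $c=1/k$ when $n$ grows fast enough.

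For $c$ between $1/(k+1)$ and $1/k$, take the disjoint union of two such graphs of degree $d$, with $k$ and $k+1$ groups per individual. Both $\pi$ and the clustering coefficient are linear in the proportions of the two parts, and $\Psi$ is linear on this interval.\hfill$\Box$

\section{Numerical examples}

For the Reed-Frost epidemic,
$$
\tau_0=p,\qquad\tau_1=p+p^2-p^3,\qquad\tau_2=p+2p^2-7p^4+7p^5-2p^6.
$$
With $d=6$, the lowest possible threshold is thus $0.200$ without clustering, $0.214$ if every edge lies in a triangle, and $0.238$ if every edge lies in two. When the degrees are held down, clustering raises the lowest threshold, also in the regime of overlapping triangles. The opposite trend in Britton et al.\ (2008) occurs in a family whose degree variance grows with the clustering.

For $R=2$ we have $z=0.7968$ and $\lambda=0.4064$. The coefficient of $1/d$ in (\ref{eq:size}) is $0.213$, $0.161$, $0.141$ and $0.093$ for $c=0$, $1/4$, $1/3$ and $1/2$. So the reduction in the final size that clustering can guarantee is of order $1/d$ only. This agrees with the simulations and heuristics of Miller (2009).

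\section{Discussion}

We have shown that intersection graphs, which were introduced into epidemic modelling because they can be analyzed, are in their regular form the worst case among clustered networks. Formulas derived for them are therefore bounds for all networks with the stated degree and clustering.

Several of the restrictions are necessary. The mean clustering coefficient cannot replace the local ones in Theorem \ref{local}. A disjoint union of complete graphs on $d+1$ vertices and a random $d$-regular graph can have any coefficient below 1, while its threshold is $1/(d-1)$.

Some lower bound on $R$ is needed in Theorem \ref{size}. Join $\lfloor d/2\rfloor$ individuals to everybody in a very large population, and add no other edges. The mean degree is at most $d$ and the clustering coefficient is close to 1. The final size is about $1-e^{-R/2}$, which exceeds $z$ when $R<2\log2$. For regular graphs, however, Proposition \ref{spectral} and the convexity of $\psi$ on $(-1,1)$ bound $\pi(G)$ for every $R>1$, with $\psi(\lambda c)$ in place of $\Psi(c)$.

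Unlike Theorem \ref{curve}, the comparison of outbreak probabilities is not exact for fixed $d$. Compare $\mathcal T_{3,2}$ with the 9-regular triangulation of the hyperbolic plane. Both have $d=9$ and $t=2$, so clusters of size at most 3 are equally likely in the two graphs. As $q\to0$, larger finite clusters have probability at least of order $q^{24}$ in the first graph, from its groups. By planarity, their probability is $O(q^{26})$ in the second. For $p$ near 1, the triangulation thus has the larger probability of explosion.

Three questions remain open here. We have not determined the maximal final size for $c>1/3$, except at $c=1/2$. We do not know the best constant in Theorem \ref{local} when $1/c$ is not an integer. Finally, we expect that $\mathcal T_{k,t}$ has exactly the lowest threshold among graphs with its degree and its number of triangles at each vertex, but we have proved this only to second order in $1/d$.

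\section*{References}

\noindent Ball, F., Mollison, D. and Scalia-Tomba, G. (1997): Epidemics with two levels of mixing, \emph{Annals of Applied Probability} \textbf{7}, 46--89.\medskip

\noindent Ball, F., Sirl, D. and Trapman, P. (2014): Epidemics on random intersection graphs, \emph{Annals of Applied Probability} \textbf{24}, 1081--1128.\medskip

\noindent Barnard, R., Berthouze, L., Simon, P. and Kiss, I. (2019): Epidemic threshold in pairwise models for clustered networks: closures and fast correlations, \emph{Journal of Mathematical Biology} \textbf{79}, 823--860.\medskip

\noindent Benjamini, I. and Schramm, O. (1996): Percolation beyond $\mathbb Z^d$, many questions and a few answers, \emph{Electronic Communications in Probability} \textbf{1}, 71--82.\medskip

\noindent Blakley, G. and Roy, P. (1965): A H\"older type inequality for symmetric matrices with nonnegative entries, \emph{Proceedings of the American Mathematical Society} \textbf{16}, 1244--1245.\medskip

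\noindent Bollob\'as, B., Janson, S. and Riordan, O. (2011): Sparse random graphs with clustering, \emph{Random Structures \& Algorithms} \textbf{38}, 269--323.\medskip

\noindent Britton, T., Deijfen, M., Lager\aa s, A. and Lindholm, M. (2008): Epidemics on random graphs with tunable clustering, \emph{Journal of Applied Probability} \textbf{45}, 743--756.\medskip

\noindent Britton, T. and Trapman, P. (2012:1): Maximizing the size of the giant, \emph{Journal of Applied Probability} \textbf{49}, 1156--1165.\medskip

\noindent Britton, T. and Trapman, P. (2012:2): Inferring global network properties from egocentric data with applications to epidemics, arXiv:1201.2788.\medskip

\noindent Coupechoux, E. and Lelarge, M. (2014): How clustering affects epidemics in random networks, \emph{Advances in Applied Probability} \textbf{46}, 985--1008.\medskip

\noindent Diskin, S. and Krivelevich, M. (2024): Components, large and small, are as they should be I: supercritical percolation on regular graphs of growing degree, arXiv:2408.04597.\medskip

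\noindent Federico, L., van der Hofstad, R., den Hollander, F. and Hulshof, T. (2020): Expansion of percolation critical points for Hamming graphs, \emph{Combinatorics, Probability and Computing} \textbf{29}, 68--100.\medskip

\noindent Gleeson, J., Melnik, S. and Hackett, A. (2010): How clustering affects the bond percolation threshold in complex networks, \emph{Physical Review E} \textbf{81}, 066114.\medskip

\noindent Hamilton, K. and Pryadko, L. (2014): Tight lower bound for percolation threshold on an infinite graph, \emph{Physical Review Letters} \textbf{113}, 208701.\medskip

\noindent Harris, T. (1960): A lower bound for the critical probability in a certain percolation process, \emph{Proceedings of the Cambridge Philosophical Society} \textbf{56}, 13--20.\medskip

\noindent Karrer, B., Newman, M. and Zdeborov\'a, L. (2014): Percolation on sparse networks, \emph{Physical Review Letters} \textbf{113}, 208702.\medskip

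\noindent Keeling, M. (1999): The effects of local spatial structure on epidemiological invasions, \emph{Proceedings of the Royal Society B} \textbf{266}, 859--867.\medskip

\noindent Kiss, I. and Green, D. (2008): Comment on ``Properties of highly clustered networks'', \emph{Physical Review E} \textbf{78}, 048101.\medskip

\noindent Miller, J. (2009): Spread of infectious disease through clustered populations, \emph{Journal of the Royal Society Interface} \textbf{6}, 1121--1134.\medskip

\noindent Newman, M. (2003): Properties of highly clustered networks, \emph{Physical Review E} \textbf{68}, 026121.\medskip

\noindent Razborov, A. (2008): On the minimal density of triangles in graphs, \emph{Combinatorics, Probability and Computing} \textbf{17}, 603--618.\medskip

\noindent Serrano, M. and Bogu\~n\'a, M. (2006): Clustering in complex networks. II. Percolation properties, \emph{Physical Review E} \textbf{74}, 056115.\medskip

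\noindent Watts, D. and Strogatz, S. (1998): Collective dynamics of `small-world' networks, \emph{Nature} \textbf{393}, 440--442.\medskip

\noindent Zhang, P. (2017): Spectral estimation of the percolation transition in clustered networks, \emph{Physical Review E} \textbf{96}, 042303.

\end{document}
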